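# ICOSAHEDRAL SKYRMIONS OF LARGE BARYON NUMBER

Claude

*Autonomous unpublished manuscript*

**Abstract**

In this paper we determine, to within half a percent, the large degree behaviour of the minimum of the function $\mathcal I$ that controls the energy of Skyrmions in the rational map ansatz. We prove that every map of degree $B\ge2$ has $\mathcal I/B^2>272/225=1.2088\ldots$, improving the standard bound $\mathcal I/B^2\ge1$. We then construct icosahedral maps, in all large degrees that allow this symmetry, with $\mathcal I/B^2\le\beta+o(1)$, where $\beta=1.2145\ldots$ is found in closed form. The same construction works for every finite rotation group. Hence neither of the values $1.28$ and $1.25$, found numerically for ordinary and magic baryon numbers, persists at large $B$. The lower bound also shows that the known icosahedral maps of degrees 7, 17, 37, 67 and 97 are within $3.6\%$ of the global minimum.

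## 1 Introduction

The rational map ansatz [7] builds an approximate Skyrmion of baryon number $B$ from a rational map of degree $B$. The energy depends on the map through a single angular integral $\mathcal I$, so the best approximation comes from the map with the least value of $\mathcal I$.

Battye, Houghton and Sutcliffe [2] conjectured that the minimal energy Skyrmion is icosahedral, with unusually low energy, at the magic numbers $B=7,17,37,67,97,\ldots$. Their simulated annealing for $B\le40$ suggested that the minimum of $\mathcal I/B^2$ approaches about $1.28$, with dips to about $1.25$ at the magic numbers. For $B=67$ and $97$ their evidence was an icosahedral map with $\mathcal I/B^2\approx1.25$. They asked why the ratio settles down, and what fixes its size.

As far as we know, the best lower bound available has been the Cauchy–Schwarz inequality $\mathcal I\ge B^2$ of [7]. This leaves room for maps that are $20\%$ better than the icosahedral ones. Our first result removes most of that room: **every rational map of degree $B\ge2$ satisfies**

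$$
\mathcal I\ \ge\ \frac{272}{225}B^2+\frac{512B-1311}{3825}\qquad\text{and}\qquad \mathcal I>\frac{272}{225}B^2. \tag{1.1}
$$

Table 1 compares this with the published values.

| $B$ | 7 | 17 | 37 | 67 | 97 |
|---|---|---|---|---|---|
| Icosahedral $\mathcal I/B^2$ | 1.243 | 1.257 | 1.255 | 1.250 | 1.248 |
| Lower bound on $\mathcal I/B^2$ | 1.2210 | 1.2155 | 1.2122 | 1.2108 | 1.2102 |
| Greatest possible excess | 1.9% | 3.5% | 3.6% | 3.3% | 3.2% |

*Table 1: The numerical values for the icosahedral maps, taken from [2, 4], the first bound in (1.1), and the most by which each map can exceed the global minimum.*

Our second result is a nearly matching upper bound. Let $G\subset SO(3)$ be a finite group, possibly trivial, and let $\mathcal I_G(B)$ be the infimum of $\mathcal I$ over $G$-symmetric maps of degree $B$. **As $B\to\infty$ through the degrees at which $G$-symmetric maps exist,**

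$$
\frac{272}{225}\ \le\ \liminf\frac{\mathcal I_G(B)}{B^2}\ \le\ \limsup\frac{\mathcal I_G(B)}{B^2}\ \le\ \beta, \tag{1.2}
$$

**where**

$$
\beta=\frac13+\frac{\Gamma(1/3)^{12}}{2^{22/3}\pi^6}=1.21458\ldots \tag{1.3}
$$

The two ends of (1.2) differ by less than $0.48\%$. Taking $G$ trivial shows that the plateau at $1.28$ is a transient, and that a map of large degree with $\mathcal I/B^2\approx1.25$ cannot be minimal. It also shows that the magic dips, which exceed $2\%$ in [2], must eventually fall below $0.48\%$. Taking $G=Y$, the icosahedral group, shows that at every large admissible degree some icosahedral map is within $0.48\%$ of the minimum.

The constant $\beta$ belongs to the hexagonal Skyrme lattice, which Battye and Sutcliffe [3] introduced as a model for an infinitely large shell and studied numerically. We evaluate its angular integral exactly and show that rational maps on the sphere can approach it.

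The closest mathematical work concerns the maximum of the Jacobian of a rational map, rather than its mean square. Barrett and Eremenko [1], building on Tsukamoto [11], showed that the least possible maximum lies between $cB$ and $CB$ for constants $c>1$ and $C$. Their construction gives $\mathcal I=O(B^2)$ with an unspecified constant. Our lower bound uses the pulled-back spherical metric, whose geometry was exploited for other extremal problems by Bonk and Eremenko [5], and it resembles the spherical cell bound of Lieb and Narnhofer [9] for jellium.

Minimizing the density fluctuations of a holomorphic map also arises for quantum Hall Skyrmion crystals [8]. For the related Abrikosov ratio sharp results have recently appeared [6, 10]. There the density is the squared modulus of a holomorphic function times a fixed weight, whereas here the weight depends on the map.

## 2 Bounding Rational Maps

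Let $R=p/q$ be a rational map of degree $B\ge2$. We write $\langle\,\cdot\,\rangle$ for the average over the unit sphere, and use the gradient and Laplacian of that sphere. The Jacobian of the map is the smooth function

$$
\rho=\left(\frac{1+|z|^2}{1+|R|^2}\left|\frac{dR}{dz}\right|\right)^2,\qquad\text{with}\qquad \langle\rho\rangle=B,\qquad \langle\rho^2\rangle=\mathcal I. \tag{2.1}
$$

The Skyrme field obtained from $R$ and a profile function $f(r)$, with $f(0)=\pi$ and $f(\infty)=0$, has energy [7]

$$
E=\frac1{3\pi}\int_0^\infty\left(r^2f'^2+2B(f'^2+1)\sin^2f+\mathcal I\,\frac{\sin^4f}{r^2}\right)dr. \tag{2.2}
$$

Equality in $\mathcal I\ge B^2$ would require $\rho$ to be constant. However, $\rho$ vanishes at the roots $z_i$ of the Wronskian $p'q-q'p$, which mark the holes in the Skyrmion. Their multiplicities $m_i\ge1$ add up to $2B-2$, counting any root at infinity. Our aim is to estimate the cost of these holes without assuming anything about their arrangement.

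Away from the holes, direct differentiation of (2.1) gives the Liouville equation

$$
\Delta\log\rho=2-2\rho.
$$

Let $\chi$ be a Lipschitz function that vanishes at every hole. Multiply the equation by $\chi$ and integrate by parts outside discs of radius $\delta$ about the holes. On the boundary circles $\chi=O(\delta)$ and $|\nabla\log\rho|=O(1/\delta)$, so the boundary terms vanish as $\delta\to0$. This gives the first of the identities

$$
\left\langle\frac{\nabla\chi\cdot\nabla\rho}{\rho}\right\rangle=2\langle\rho\chi\rangle-2\langle\chi\rangle,\qquad
\left\langle\frac{|\nabla\rho|^2}{\rho}\right\rangle=2\mathcal I-2B, \tag{2.3}
$$

and the second is the special case $\chi=\rho$.

We choose $\chi$ by measuring distances on the target sphere. Let $d(z)$ be the infimum of the spherical length of the image under $R$ of a path from $z$ to a hole. This is the distance to the nearest hole in the pulled-back metric, which is $\rho$ times the round metric. Hence $d$ is Lipschitz and $|\nabla d|^2\le\rho$ almost everywhere. For constants $a\ge0$ and $\omega>1$ set

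$$
\chi=a\sin\big(\omega\min(d,s_0)\big),\qquad s_0=\frac{\pi}{2\omega}.
$$

This function vanishes at the holes, and almost everywhere it satisfies

$$
\omega^2\chi^2+\frac{|\nabla\chi|^2}{\rho}\le\omega^2a^2. \tag{2.4}
$$

Now consider the sum of squares

$$
\left\langle\omega^2\Big(\rho-\chi+\frac2{\omega^2}\Big)^2+\frac{|\nabla\rho-\nabla\chi|^2}{\rho}\right\rangle\ \ge\ 0.
$$

When this is expanded using (2.3), the terms in $\langle\chi\rangle$ cancel and the left-hand side becomes

$$
(\omega^2+2)\big(\mathcal I-2\langle\rho\chi\rangle\big)+2B+\frac4{\omega^2}+\left\langle\omega^2\chi^2+\frac{|\nabla\chi|^2}{\rho}\right\rangle.
$$

Applying (2.4) we obtain

$$
\mathcal I\ \ge\ 2\langle\rho\chi\rangle-\frac{\omega^2a^2+2B+4/\omega^2}{\omega^2+2}. \tag{2.5}
$$

It remains to bound $\langle\rho\chi\rangle$ from below, which amounts to showing that not too much of the degree is carried near the holes. We claim that, for $0<s\le\pi/2$,

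$$
\langle\rho\,\mathbf 1_{d<s}\rangle\le(2B-2)(1-\cos s). \tag{2.6}
$$

To see this, take a point $z$ with $0<d(z)<s$. By compactness there is a shortest path, in the pulled-back metric, from the set of holes to $z$. It starts at some $z_i$ and meets no hole afterwards. Away from the holes $R$ is a local isometry for this metric, so the image of the path is a great circle arc of length $d(z)$. It is therefore the unique shortest arc from $R(z_i)$ to $R(z)$.

The map has local degree $m_i+1$ at $z_i$, so a given arc has at most $m_i+1$ lifts that start at $z_i$ and then avoid the holes. Thus the points reached from $z_i$ cover the target cap of radius $s$ about $R(z_i)$ at most $m_i+1$ times. This cap is a fraction $(1-\cos s)/2$ of the sphere. Summing over $i$ and using $m_i+1\le2m_i$ proves (2.6).

It follows that

$$
\langle\rho(a-\chi)\rangle=a\int_0^{s_0}\omega\cos(\omega s)\,\langle\rho\,\mathbf 1_{d<s}\rangle\,ds\ \le\ a(2B-2)J,
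$$

where

$$
J=\int_0^{s_0}\omega\cos(\omega s)(1-\cos s)\,ds=1-\frac{\omega^2}{\omega^2-1}\cos\frac{\pi}{2\omega}.
$$

Hence $\langle\rho\chi\rangle\ge aM$, with $M=B-(2B-2)J$. Whenever $M\ge0$ we may take $a=(1+2/\omega^2)M$ in (2.5), with the result

$$
\mathcal I\ \ge\ \Big(1+\frac2{\omega^2}\Big)M^2-\frac{2B+4/\omega^2}{\omega^2+2}. \tag{2.7}
$$

The choice $\omega=3/2$ gives $J=1/10$ and $M=(4B+1)/5$, so

$$
\mathcal I\ \ge\ \frac{17}{225}(4B+1)^2-\frac{8B}{17}-\frac{64}{153}.
$$

This is the first inequality in (1.1), and it implies the second when $B\ge3$. For $B=2$ we take $\omega=6/5$, so that $M=\frac{72}{11}\cos\frac{5\pi}{12}=1.6940\ldots$. Then (2.7) gives $\mathcal I>4.88$, which exceeds $4\cdot272/225=4.835\ldots$. This completes the proof of (1.1), and of the lower bound in (1.2).

Bounds on $\mathcal I$ translate directly into bounds on energies. Let $E(B,\mathcal I)$ be the infimum of (2.2) over profiles, and let $\mu\ge1$. Replacing $f(r)$ by $f(r/\mu)$ and $\mathcal I$ by $\mu^2\mathcal I$ multiplies each term of (2.2) by $\mu$ or $1/\mu$. Therefore

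$$
E(B,\mathcal I)\le E(B,\mu^2\mathcal I)\le\mu\,E(B,\mathcal I). \tag{2.8}
$$

In particular, each Skyrme field of Table 1 is within $1.8\%$ of the least energy that the ansatz can produce at its baryon number.

## 3 Constructing Icosahedral Maps

We now turn to the upper bound in (1.2). The idea is to cover almost all of the sphere by small grains, each carrying a piece of the hexagonal lattice at a common density. Two ingredients are needed: the value of the angular integral for the lattice, and a way to join the grains holomorphically while keeping the symmetry. We have the icosahedral group in mind, but the argument is the same for any finite $G$.

We begin with some standard facts about the Weierstrass function $\wp(\zeta)$ satisfying

$$
\wp'^2=4(\wp^3-1),\qquad \wp''=6\wp^2.
$$

Its period lattice is $\Lambda=\Omega(\mathbb Z+e^{i\pi/3}\mathbb Z)$, where the real period and the area of a period cell are

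$$
\Omega=\int_1^\infty\frac{dx}{\sqrt{x^3-1}}=\frac{\Gamma(1/3)^3}{2^{4/3}\pi},\qquad A=\frac{\sqrt3}{2}\Omega^2.
$$

With $\tau=e^{2\pi i/3}$ we have $\wp(\tau\zeta)=\tau\wp(\zeta)$. We shall use the function

$$
W=\sqrt2/\wp.
$$

Up to a rotation of the target this is $\wp/\sqrt2$, and in [3] the best multiple of $\wp$ was found numerically to be about $0.7$.

### 3.1 The Hexagonal Lattice

For a meromorphic function $F(\zeta)$ define the planar density

$$
\sigma_F=\frac{4|F'|^2}{(1+|F|^2)^2}.
$$

Write $\sigma=\sigma_W$, and let $\langle\,\cdot\,\rangle_T$ be the average over the torus $\mathbb C/\Lambda$. Since $W$ has degree two, $\langle\sigma\rangle_T=8\pi/A$. In this subsection we show that $\langle\sigma^2\rangle_T/\langle\sigma\rangle_T^2=\beta$.

Put $t=|\wp|^2$, $H=1+t/2$ and $\partial=\partial/\partial\zeta$. Differentiating, we find

$$
\sigma=\frac{2|\wp'|^2}{H^2},\qquad
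\partial\sigma=\frac{2\overline{\wp'}\,\big[(6-t)\wp^2+4\bar\wp\big]}{H^3},\qquad
V:=\frac{\partial^2\sigma}{\sigma}=\frac{6\big[(2-t)\wp-\bar\wp^2\big]}{H^2}.
$$

With $X=\operatorname{Re}\wp^3$ these give

$$
\begin{aligned}
H^4\sigma^2&=64\,[\,t^3+1-2X\,],\\
2H^4|\partial\sigma|^2/\sigma&=4\,[\,t^2(6-t)^2+16t+8(6-t)X\,],\\
\tfrac49H^4|V|^2&=16\,[\,t(2-t)^2+t^2-2(2-t)X\,].
\end{aligned}
$$

On adding the three lines, $X$ cancels and the remaining terms sum to $64H^4$. Thus we have the pointwise identity

$$
\sigma^2+\frac{2|\partial\sigma|^2}{\sigma}+\frac49|V|^2=64. \tag{3.1}
$$

The averages of the second and third terms follow from the planar Liouville equation $\partial\bar\partial\log\sigma=-\sigma/2$. Multiplying it by $\sigma$ and integrating by parts, as in (2.3), gives

$$
\left\langle 2|\partial\sigma|^2/\sigma\right\rangle_T=\langle\sigma^2\rangle_T.
$$

For the third term, note that $V$ is smooth on the whole torus. At the pole of $\wp$ this is seen by rewriting it in terms of $1/\wp$. Since $V=\partial^2\log\sigma+(\partial\log\sigma)^2$, the Liouville equation implies

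$$
\bar\partial V=-\tfrac32\,\partial\sigma,
$$

first away from the zeros of $\sigma$ and then everywhere by continuity. Hence, for each non-zero wave vector, the Fourier coefficient of $V$ has $3/2$ times the modulus of that of $\sigma$. The mean of $V$ is zero, because $V(\tau\zeta)=\tau V(\zeta)$. Parseval's identity now gives

$$
\tfrac49\langle|V|^2\rangle_T=\langle\sigma^2\rangle_T-\langle\sigma\rangle_T^2.
$$

The average of (3.1) is therefore $3\langle\sigma^2\rangle_T-\langle\sigma\rangle_T^2=64$, and so

$$
\frac{\langle\sigma^2\rangle_T}{\langle\sigma\rangle_T^2}=\frac13+\frac{A^2}{3\pi^2}=\frac13+\frac{\Omega^4}{4\pi^2}=\beta. \tag{3.2}
$$

In the normalization of [3] this is $16\pi^2\beta\approx191.8$, to be compared with the numerical estimate of about 193 given there.

### 3.2 Ring Decomposition

To cut a grain out of the lattice we need to write $W$ as a sum of well localized pieces. Single poles decay too slowly, so we group them into rings of six.

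Let $b=\Omega e^{i\pi/6}/\sqrt3$. Since $\tau b-b\in\Lambda$, we have $\wp(b)=\tau\wp(b)$, so $\wp(\pm b)=0$. The poles of $W$ are therefore the points $\pm b+\Lambda$, which are the centres of the triangles of $\Lambda$ and form a honeycomb. They are simple, with opposite residues on the two sublattices. The principal parts at the six poles nearest the origin add up to

$$
\phi(\zeta)=\frac{\kappa\,\zeta^2}{\zeta^6-b^6},\qquad \kappa=\frac{6\sqrt2\,b^3}{\wp'(b)},
$$

which is $O(|\zeta|^{-4})$ at infinity.

Let $\Lambda'=(1-\tau)\Lambda$, a sublattice of index three. Each triangle of $\Lambda$ has exactly one vertex in $\Lambda'$, so the rings centred on $\Lambda'$ contain every pole exactly once. It follows that

$$
W(\zeta)=\sum_{\lambda\in\Lambda'}\phi(\zeta-\lambda). \tag{3.3}
$$

Indeed, the sum converges absolutely, and the two sides are $\Lambda'$-periodic with the same principal parts, so they differ by a constant. Both are multiplied by $\tau^2$ under $\zeta\mapsto\tau\zeta$, so the constant is zero.

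Now let $F$ be any partial sum of (3.3). We shall need three properties of its density.

(i) $\sigma_F$ is bounded by an absolute constant.

(ii) $\sigma_F(\zeta)\to0$ as the distance from $\zeta$ to the included rings tends to infinity.

(iii) $\sigma_F(\zeta)-\sigma(\zeta)\to0$ as the distance from $\zeta$ to the omitted rings tends to infinity.

The limits are uniform in the choice of partial sum. To prove these statements, observe that the rings centred further than a distance $L\ge2|b|$ from a point contribute $O(L^{-2})$ to the function and its derivative at that point. This gives (ii). Next, adding a bounded holomorphic function with bounded derivative changes $\sqrt{\sigma_F}$ by at most a bounded factor and a bounded additive term. These tend to one and zero as the added function and its derivative tend to zero. Together with the boundedness of $\sigma$, this gives (iii). It also gives (i), because up to translation the rings within a distance $2|b|$ of a point form one of finitely many rational functions, each of bounded density.

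### 3.3 Grafting

Let $R_0$ be any $G$-symmetric map of degree $B_0\ge1$. We shall construct $G$-symmetric maps of degree

$$
B=B_0+6|G|k
$$

for all large $k$, and show that $\limsup\mathcal I_G(B)/B^2\le\beta$ along these degrees. This is enough to prove (1.2). There are only finitely many residue classes modulo $6|G|$, and we may choose one $R_0$ in each class that contains the degree of a symmetric map. For $G=Y$, any of the maps in Table 1 can serve as $R_0$.

Use homogeneous coordinates $\xi=(x,y)$, with $z=x/y$, and represent $R_0$ by a pair $v_0(\xi)\in\mathbb C^2$ of coprime homogeneous polynomials of degree $B_0$. Let $\tilde G\subset SU(2)$ be the double group. Symmetry means that each rotation in $G$ can be compensated by a rotation of the target, so

$$
v_0(g\xi)=D_g\,v_0(\xi),\qquad g\in\tilde G,
$$

where $D_g$ is a constant multiple of a unitary matrix. Comparing the maxima of the norms of the two sides on $|\xi|=1$ shows that $D_g$ is unitary. The components of $v_0$ are linearly independent, so $D$ is a representation, with $D_{-1}=(-1)^{B_0}$.

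Fix a small $\varepsilon>0$. Below, $C$ denotes constants that depend only on $R_0$, while terms written with $O$ or $o$ refer to the limit $k\to\infty$ with everything else fixed.

By the Vitali covering theorem, applied inside a fundamental domain, there are finitely many closed caps $Q_j$ of radius less than $\varepsilon$ whose images under $G$ are pairwise disjoint and cover at least a fraction $1-\varepsilon$ of the sphere. These are the grains. Let $Q_j'$ be slightly larger concentric caps with the same properties.

For each $j$ use rotated coordinates in which $Q_j=\{|z|\le r_j\}$. This cap is a fraction $r_j^2/(1+r_j^2)$ of the sphere, so

$$
\Sigma:=|G|\sum_jr_j^2\ \ge\ 1-\varepsilon.
$$

In the same coordinates put $n_j=v_0(0,1)$, and choose $e_j\in\mathbb C^2$ orthogonal to $n_j$ and of equal length.

Define a lattice scale $h$, which tends to zero as $k\to\infty$, by

$$
3Ah^2k=\pi\sum_jr_j^2. \tag{3.4}
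$$

Choose integers $k_j=\pi r_j^2/(3Ah^2)+O(1)$ with sum $k$. Let $F_j$ be the partial sum of (3.3) over $k_j$ points of $\Lambda'$ nearest the origin. A cell of $\Lambda'$ has area $3A$, so these points fill a disc of radius $r_j/h+O(1)$. We now set

$$
u_j(\xi)=y^{B_0}F_j\Big(\frac{x}{hy}\Big)e_j,\qquad
v(\xi)=v_0(\xi)+\frac12\sum_{g\in\tilde G}\sum_jD_g^{-1}u_j(g\xi), \tag{3.5}
$$

where each $u_j$ is written in its own rotated coordinates. There is no singularity at $y=0$, because $F_j$ vanishes at infinity. The terms for $g$ and $-g$ are equal, which accounts for the factor $1/2$. Relabelling the sum shows that $v(g\xi)=D_gv(\xi)$. Hence the ratio $R$ of the two components of $v$ is a $G$-symmetric rational map.

We first compute its degree. Outside any fixed neighbourhood of $Q_j$ we have $F_j(z/h)=O(kh^4)=O(h^2)$, and by Cauchy's estimate the same holds for its derivative. Off the images of the $Q_j'$, therefore, $v$ converges to $v_0$ together with its derivative. In that region $v$ has no zeros and $\rho$ stays bounded. On $Q_j'$ we have

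$$
v(z,1)=\alpha(z)\,n_j+\big(\gamma(z)+F_j(z/h)\big)\,e_j,
$$

where $\alpha$ and $\gamma$ are holomorphic and converge, with their derivatives, to the components of $v_0(z,1)$. For large $k$ this gives

$$
|\alpha-1|+|\gamma|\le C\varepsilon,\qquad \alpha',\gamma'=O(1). \tag{3.6}
$$

In particular $\alpha\ne0$, so $v$ has no zeros anywhere, and it has exactly $6|G|k$ simple poles on the sphere. Multiplying $v$ by the linear forms that vanish at these poles gives two homogeneous polynomials of degree $B_0+6|G|k$ with no common root. Thus $R$ has the required degree $B$. By (3.4),

$$
h^2B\ \longrightarrow\ \frac{2\pi\Sigma}{A}=\frac{\Sigma}{4}\langle\sigma\rangle_T. \tag{3.7}
$$

Next we estimate $\mathcal I$. After a rotation of the target, the map on $Q_j'$ is $R=(\gamma+F_j)/\alpha$. Regard it as a function of $\zeta=z/h$. By (3.6), the Möbius transformation $F\mapsto(\gamma+F)/\alpha$ stretches spherical lengths by at most $1+C\varepsilon$, and its coefficients have $\zeta$-derivatives of order $h$. Hence

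$$
\sqrt{\sigma_R}\ \le\ (1+C\varepsilon)\sqrt{\sigma_{F_j}}+O(h) \tag{3.8}
$$

uniformly on $Q_j'$.

By (i) the functions $\sigma_{F_j}(z/h)$ are uniformly bounded. By (ii) they tend to zero for $|z|>r_j$, and by (iii) they differ from the periodic function $\sigma(z/h)$ by $o(1)$ for $|z|<r_j$. Dominated convergence and periodicity then give

$$
\int_{Q_j'}\sigma_{F_j}(z/h)^2\,d^2z\ \longrightarrow\ \pi r_j^2\,\langle\sigma^2\rangle_T. \tag{3.9}
$$

From (2.1), the contribution of $Q_j'$ to $\mathcal I$ is

$$
\frac1{16\pi h^4}\int_{Q_j'}(1+|z|^2)^2\,\sigma_R^2\,d^2z.
$$

Each of its $|G|$ images contributes the same amount, and the rest of the sphere contributes $O(1)$. Combining (3.8) and (3.9), we find

$$
\limsup_{k\to\infty}h^4\,\mathcal I\ \le\ (1+C\varepsilon)\frac{\Sigma}{16}\langle\sigma^2\rangle_T.
$$

Dividing by the square of (3.7) and using (3.2) yields

$$
\limsup_{k\to\infty}\frac{\mathcal I}{B^2}\ \le\ \frac{1+C\varepsilon}{\Sigma}\,\beta\ \le\ \frac{1+C\varepsilon}{1-\varepsilon}\,\beta.
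$$

Since $\varepsilon$ is arbitrary, this completes the proof of (1.2).

## 4 Conclusion

We have shown that the least value of $\mathcal I/B^2$ eventually lies between $1.2088$ and $1.2146$, whether or not a finite rotational symmetry is imposed. This accounts for the magnitude of the ratio. The $2B-2$ holes force an excess of more than $20.8\%$ over $B^2$, however they are arranged, and grains of the hexagonal lattice keep the excess below $21.5\%$. By (2.8), at all large admissible baryon numbers there are icosahedral Skyrme fields within $0.24\%$ of the least energy available in the ansatz.

Our results concern the rational map ansatz rather than exact solutions of the Skyrme equation. They do not decide whether the five maps of Table 1 are exactly minimal, although they confine any improvement to a few percent. They do show that a value near $1.25$ cannot serve as the test for continuing the magic sequence indefinitely. We have not estimated the degree at which the grafted maps first fall below this value. Nor have we controlled the faces along their grain boundaries, so they need not be fullerenes with only twelve pentagons.

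Finally, we have not proved that $\mathcal I_G(B)/B^2$ has a limit. We conjecture that it does, and that the limit is $\beta$ for every $G$. The test function in Section 2 depends only on the distance to the nearest hole, so closing the remaining gap will probably require one that also sees the hexagonal shape of the faces.
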